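\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Euler-Maclaurin formula on real cones]{Birkhoff factorization and the Euler-Maclaurin formula on real cones}
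\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local Euler-Maclaurin formula for all real polytopes, with no rationality assumption. More generally, every valuation on real polytopes with values in holomorphic germs which is covariant under lattice translations factorizes as the convolution of a holomorphic function of cones with the exponential integral. The inner product or rigid complement map of earlier constructions is replaced by an arbitrary family of linear extension operators, and the holomorphic factor of the exponential sum is still given by a projection. On semi-rational cones we classify all local Euler-Maclaurin formulae, and we express the Berline-Vergne factor as a Cauchy-Szeg\H{o} integral. On irrational cones we show that, already in the plane, the factor cannot depend measurably on the apex.
\end{abstract}

\subjclass[2020]{52B20, 52B45, 65B15, 11H06}
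\keywords{convex cones, irrational polytopes, valuations, Birkhoff factorization, Euler-Maclaurin formula, meromorphic germs}

\maketitle
\tableofcontents

\section{Introduction}

A local Euler-Maclaurin formula writes the sum of a polynomial over the lattice points of a polytope $P$ as a sum of integrals over the faces $F$ of $P$. The integrand on $F$ is obtained from the polynomial by a differential operator which depends only on the supporting cone $P_F$ of $P$ along $F$. For the constant polynomial such formulae go back to McMullen~\cite{Mc2}, and they were made explicit by Morelli~\cite{Mo} and by Pommersheim and Thomas~\cite{PT}. Berline and Vergne~\cite{BV1} treated all polynomials by comparing the exponential sum $S$ with the exponential integral $I$. Guo, Paycha and Zhang recognized this comparison as an algebraic Birkhoff factorization in the sense of Connes and Kreimer~\cite{CK}, and identified the interpolating factor. Their result is our starting point.
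\smallskip

\noindent
{\bf Theorem} (\cite{GPZ}).
{\it Fix a rational inner product on a lattice space. For every cone $C$ generated by lattice vectors,
$$S(C)=\sum_{F\preceq C}\mu(t(C,F))\,I(F)\qquad\text{with}\qquad \mu=\pi_+S.$$
Here $t(C,F)$ is the transverse cone along $F$, and $\pi_+$ is the projection onto holomorphic germs determined by the inner product.}
\smallskip

The formula is known in somewhat greater generality. Berline and Vergne~\cite{BV2} allow semi-rational polyhedra, whose faces have rational directions but arbitrary positions. Garoufalidis and Pommersheim~\cite{GP} replace the inner product by a rigid complement map, that is, a choice of complementary subspaces which respects inclusions; see also~\cite{FP}. Baldoni, Berline and Vergne~\cite{BBV} replace $S$ by mixed sums and integrals. All these results need the faces to have rational directions and the complements to be coherent. We remove both hypotheses, and we replace $S$ by an arbitrary covariant valuation.

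Let $\Lambda$ be a lattice in a real vector space $V$, and let $\OO$ be the algebra of holomorphic germs at $0$ in $V^*_\C$. For each subspace $W\subseteq V$, choose a linear operator $E_W$ which extends germs from $W^\perp$ to $V^*_\C$. No relation between the $E_W$ is required.
\smallskip

\noindent
{\bf Main Theorem.}
{\it Let $\phi$ be a valuation on all real polytopes in $V$, with values in $\OO$, such that $\phi(\lambda+P)=e^{\lambda}\phi(P)$ for $\lambda\in\Lambda$.
\begin{enumerate}
\item There is an additive, $\Lambda$-invariant function $\mu$ from cones to $\OO$, with $\mu(P_F)$ in the image of $E_{\lin F}$, such that every real polytope $P$ satisfies
$$\phi(P)=\sum_{F}\mu(P_F)\,I(F).$$
The sum runs only over the faces of rational direction, vertices included. Conversely, each such $\mu$ defines such a valuation.
\item For $\phi=S$, the right hand side extends $S$ to a valuation on all real polyhedra which satisfies Brion's identity. For a pointed cone $C$ with apex $s$ one has $\mu(C)=\pi^E_+(e^{-s}S(C))$, where $\pi_+^E$ is a projection onto $\OO$ depending only on $E$. On semi-rational cones $\mu$ is unique.
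\end{enumerate}}
\smallskip

Part (a) is Theorem~\ref{thm:main} and part (b) is Theorem~\ref{thm:EM}. Orthogonal extension operators and rational cones give back the theorem of~\cite{GPZ}. At the other extreme, for a generic polytope the difference between the sum and the integral of a polynomial is a sum of vertex terms, each depending only on the vertex cone modulo $\Lambda$ (Corollary~\ref{co:poly}).

The constructions cited above start from the meromorphic function attached to a rational cone. This function is not available for an irrational cone, so we proceed in the opposite order: we first expand $\phi$ on polytopes, and only then obtain its values on cones. For a simple valuation we argue by induction on the dimension (Proposition~\ref{pp:simple}). If the ambient affine space is parallel to a lattice vector $v$, we use prisms in the direction $v$. The obstruction to dividing by $1-e^v$ is then a valuation on the quotient by $v$, which the induction removes. If there is no such vector, we use pyramids over a base point. Exterior angles reduce general valuations to simple ones.

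Dissection into prisms and pyramids is a method of Hadwiger~\cite{Ha}, and this use of exterior angles is due to McMullen~\cite{Mc1}. For irrational polytopes, the closest earlier result we know is that of Lev and Liu~\cite{LL}: Hadwiger functionals are complete invariants for equidecomposability under lattice translations. By linear algebra, their theorem expresses simple, scalar, lattice-invariant valuations through volumes of faces. Here the valuations need not be simple, they are covariant, and the coefficients have to be holomorphic.

Three further results complete the picture. Theorem~\ref{thm:class} lists all local Euler-Maclaurin formulae on semi-rational cones in terms of free parameters. Theorem~\ref{thm:szego} shows that, for an inner product, $\pi_+$ is the Cauchy-Szeg\H{o} integral over a small sphere, so that the Berline-Vergne constant of a cone is a spherical mean of its exponential sum. Finally, our coefficients on irrational cones are not canonical, and their construction uses the axiom of choice. Theorem~\ref{thm:nonmeas} shows that this reflects the problem and not the method: no local formula for all real polygons is Lebesgue measurable.

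\section{Real cones and their coefficient systems}

This section fixes the notation and introduces the two factors of our factorization.

\subsection{Polyhedra and valuations}

A {\bf lattice space} $(V,\Lambda)$ is a real vector space of finite dimension $n$ with a lattice. A subspace is {\bf rational} if it is spanned by lattice vectors. If $W$ is rational, then $V/W$ is a lattice space for the image of $\Lambda$. We use the following terms.

\begin{enumerate}
\item A {\bf polyhedron} is a nonempty intersection of finitely many closed real half-spaces, and a {\bf polytope} is a bounded polyhedron. We write $[P]$ for the indicator function of $P$, $\aff P$ for its affine span, $\lin P$ for the parallel linear space, and $F\preceq P$ for a nonempty face.
\item $P$ has {\bf rational direction} if $\lin P$ is rational. It is {\bf semi-rational} if all its faces have rational direction.
\item A {\bf cone} $C$ is any translate of a polyhedral convex cone. Its minimal face $B(C)$ is an affine subspace, and we put $W(C):=\lin B(C)$. If $W(C)=0$, then $C$ is {\bf pointed} and the point $B(C)$ is its {\bf apex}.
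\item The {\bf supporting cone} of $P$ along $F$ is $P_F:=x+\R_{\geq0}(P-x)$, for $x$ in the relative interior of $F$. We have $B(P_F)=\aff F$. The faces of $P_F$ are the cones $G_F$ with $F\preceq G\preceq P$, and the supporting cone of $P_F$ along $G_F$ is $P_G$. The {\bf transverse cone} is the image of $P_F$ in $V/\lin F$.
\item A {\bf valuation} on a family of polyhedra is a map to a vector space which respects all linear relations among their indicator functions. A map on polyhedra in an affine subspace $A$ is {\bf simple} if it vanishes in dimension less than $\dim A$.
\end{enumerate}

We only consider valuations on all polyhedra in $A$, on all polytopes in $A$, or on all cones in $A$ whose minimal face contains a given affine subspace. In each case a simple valuation also respects the relations which hold almost everywhere on $A$. Indeed, cutting along the defining hyperplanes writes the error as a combination of lower dimensional members of the same family.

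Let $\OO$ be the algebra of holomorphic germs at $0\in V_\C^*$. We regard $x\in V$ as the linear function $\xi\mapsto\langle\xi,x\rangle$, so that $e^x\in\OO$. For an affine subspace $A$, put $\Lambda_A:=\Lambda\cap\lin A$. This group may have any rank from $0$ to $\dim A$. A valuation $\phi$ on polytopes or polyhedra in $A$, with values in germs, is {\bf covariant} if
$$\phi(\lambda+P)=e^\lambda\phi(P)\quad\text{for all }\lambda\in\Lambda_A.$$

\begin{ex}
The {\bf exponential sum} $S(P):=\sum_{x\in P\cap\Lambda}e^x$ is a covariant valuation on the polytopes in $V$. So is $P\mapsto\int_Pe^x\,dm(x)$, for any locally finite $\Lambda$-periodic measure $m$.
\end{ex}

For a polyhedron $F$ of rational direction, the {\bf exponential integral} $I(F)$ is the meromorphic continuation of $\int_Fe^x\,dx$. The measure is normalized by $\Lambda\cap\lin F$, and $I(F)=0$ if $F$ contains a line. We use the following classical facts~\cite{Ba,Br,La}, which require no rationality of the proper faces of $F$.
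\begin{enumerate}
\item[(I1)] On the polyhedra in an affine space $B$ of rational direction, the map equal to $I$ in full dimension and to $0$ otherwise is a valuation. Also $I(x+F)=e^xI(F)$.
\item[(I2)] If $F$ is generated by linearly independent vectors $v_1,\dots,v_k$, then $I(F)$ is a constant multiple of $1/(v_1\cdots v_k)$.
\item[(I3)] $I(F)=\sum_sI(F_s)$, where $s$ runs over the vertices of $F$.
\end{enumerate}

\subsection{Extension systems}

For a subspace $W\subseteq V$, let $\OO_W$ be the algebra of holomorphic germs at $0$ on $W^\perp=(V/W)^*_\C$. We write $r_W$ for restriction to $W^\perp$. The kernel of $r_W:\OO\to\OO_W$ is the ideal $W\OO$.

\begin{defn}
An {\bf extension system} $E$ is a family of $\C$-linear maps $E_W:\OO_W\to\OO$ with $r_WE_W=\id$, one for each subspace $W$ of $V$. The {\bf induced system} on $V/U$ is given by $E^U_{W/U}:=r_UE_W$ for $W\supseteq U$.
\end{defn}

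\begin{ex}\label{ex:ext}
Any choice of linear projections $p_W:V_\C^*\to W^\perp$ gives an extension system $E_Wh:=h\circ p_W$. An inner product gives the {\bf orthogonal system}, whose induced systems are again orthogonal. The rigid complement maps of~\cite{GP} impose $\ker p_W\subseteq\ker p_{W'}$ for $W\subseteq W'$. We impose no such condition.
\end{ex}

\subsection{Coefficient systems and convolution}

\begin{defn}\label{de:coef}
A {\bf coefficient system} on an affine subspace $A$ is a map $\mu$ from the cones in $A$ to $\OO$ which is invariant under translation by $\Lambda_A$ and vanishes on $C$ unless $W(C)$ is rational. It is called
\begin{enumerate}
\item {\bf normalized} (for $E$) if $\mu(C)$ lies in the image of $E_{W(C)}$ for all $C$;
\item {\bf additive} if, for each affine subspace $B\subseteq A$, the map
$$\mu_B(C):=\begin{cases}\mu(C),&B(C)=B,\\0,&B(C)\supsetneq B,\end{cases}$$
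is a valuation on the cones $C\subseteq A$ with $B(C)\supseteq B$;
\item {\bf admissible} if it is both normalized and additive.
\end{enumerate}
Its {\bf convolution} with $I$ is defined on polyhedra $P\subseteq A$ by
$$(\mu*I)(P):=\sum_{F\preceq P,\ \lin F\text{ rational}}\mu(P_F)\,I(F).$$
\end{defn}

The convolution is a meromorphic germ, and it is holomorphic when $P$ is a polytope.

\begin{lemma}\label{lem:conv}
Let $\mu$ be a coefficient system on $A$.
\begin{enumerate}
\item\label{it:brion} We have $(\mu*I)(\lambda+P)=e^\lambda(\mu*I)(P)$ for $\lambda\in\Lambda_A$, and $(\mu*I)(P)=\sum_s(\mu*I)(P_s)$, where $s$ runs over the vertices of $P$. In particular $\mu*I$ vanishes on polyhedra containing a line.
\item\label{it:val} If $\mu$ is additive, then $\mu*I$ is a valuation on the polyhedra in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:brion}) The first identity follows from (I1). For the second, apply (I3) to each $F$ and use that the supporting cone of $P_s$ along $F_s$ is $P_F$.

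(\ref{it:val}) Suppose $\sum_ic_i[P_i]=0$, and fix $B\subseteq A$ of rational direction. The defining hyperplanes of the $P_i$ which do not contain $B$ cut $B$ into closed chambers $R$ of full dimension. For $x$ interior to $R$, let $C_i(R)$ be the supporting cone of $P_i$ at $x$, and omit the index $i$ if $x\notin P_i$. This cone does not depend on $x$, and its minimal face contains $B$. Moreover $\sum_ic_i[C_i(R)]=0$, since this function vanishes near $x$ and is constant on open rays from $x$.

We have $B(C_i(R))=B$ exactly when $R$ lies in a face $F$ of $P_i$ with $\aff F=B$. In that case $C_i(R)=(P_i)_F$, and $F$ is a union of chambers. By (I1), the faces spanning $B$ therefore contribute
$$\sum_R\Big(\sum_ic_i\,\mu_B(C_i(R))\Big)I(R)=0$$
to $\sum_ic_i(\mu*I)(P_i)$. It remains to sum over $B$.
\end{proof}

\section{Factorization of covariant valuations}

The aim of this section is the converse of Lemma~\ref{lem:conv}.

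\begin{theorem}\label{thm:main}
Let $E$ be an extension system on a lattice space $(V,\Lambda)$. A map $\phi$ from the polytopes in $V$ to $\OO$ is a covariant valuation if and only if $\phi=\mu*I$ for an admissible coefficient system $\mu$ on $V$.
\end{theorem}

We prepare the proof with two ways of assembling coefficient systems, followed by the case of simple valuations.

\subsection{Assembling coefficient systems}

A family of coefficient systems $\nu^H$ on affine subspaces $H$ is {\bf equivariant} under a subgroup $\Gamma\subseteq\Lambda$ if $\nu^{\lambda+H}(\lambda+C)=\nu^H(C)$ for all $\lambda\in\Gamma$.

Let $A$ have dimension $k\geq1$. Choose a positive side for each hyperplane of $A$, invariantly under translations. For a $k$-dimensional polyhedron $P\subseteq A$ and a facet $G$, put $\e(P,G)=1$ if $P$ lies on the positive side of $\aff G$, and $\e(P,G)=-1$ otherwise.

\begin{lemma}\label{lem:facet}
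Let $(\nu^H)$ be a $\Lambda_A$-equivariant family of simple admissible systems on the hyperplanes of $A$. Put
$$\nu(C):=\sum_{G\text{ facet of }C}\e(C,G)\,\nu^{\aff G}(G)$$
if $\dim C=k$, and $\nu(C):=0$ otherwise. Then $\nu$ is a simple admissible system on $A$, and for every $k$-dimensional polytope $P\subseteq A$,
$$(\nu*I)(P)=\sum_{G\text{ facet of }P}\e(P,G)\,(\nu^{\aff G}*I)(G).$$
\end{lemma}

\begin{proof}
A facet of $C$ has the same minimal face as $C$, so $\nu$ is a normalized coefficient system. Suppose $\sum_ic_i[C_i]=0$ with all $B(C_i)\supseteq B$, and let $H\supseteq B$ be a hyperplane of $A$. Taking the difference of the one-sided limits along $H$ gives
$$\sum_ic_i\,\e(C_i,G_i)[G_i]=0\quad\text{almost everywhere on }H,$$
where the sum is over the $k$-dimensional $C_i$ which have a facet $G_i$ spanning $H$. Applying the simple valuation $\nu^H_B$ and summing over $H$, we get $\sum_ic_i\nu_B(C_i)=0$. The last formula holds because the facets of $P_F$ are the cones $G_F$, for the facets $G$ of $P$ containing $F$.
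\end{proof}

For $\eta\in V^*$, let $C^\eta$ be the face of $C$ on which $\eta$ is minimal, or the empty set if there is none. Fix an auxiliary inner product on $V^*$. The {\bf exterior angle} $\gamma(C,G)$ of $C$ at a face $G$ is the standard Gaussian measure of $\{\eta\mid C^\eta=G\}$ in the real annihilator of $\lin G$. Thus $\gamma(C,C)=1$.

\begin{lemma}\label{lem:angle}
Let $(\nu^A)$ be a $\Lambda$-equivariant family of simple admissible systems on the $k$-dimensional affine subspaces of $V$. Then
$$\mu(C):=\sum_{G\preceq C,\ \dim G=k}\gamma(C,G)\,\nu^{\aff G}(G)$$
is an admissible system on $V$. It vanishes if $\dim C<k$, and equals $\nu^{\aff C}(C)$ if $\dim C=k$.
\end{lemma}

\begin{proof}
Only additivity needs an argument. Let $\chi$ be the Euler characteristic, the valuation equal to $1$ on polytopes and to $0$ on the empty set. Let $D_\delta(x)$ be a closed cube of side $\delta$ centered at $x$. Then
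$$[C^\eta](x)=[C](x)-\lim_{\delta\downarrow0}\lim_{t\downarrow0}\chi\big(C\cap D_\delta(x)\cap\{\eta=\eta(x)-t\}\big).$$
So a relation $\sum_ic_i[C_i]=0$ implies $\sum_ic_i[C_i^\eta]=0$.

Assume that all $B(C_i)\supseteq B$, and fix $A\supseteq B$ of dimension $k$. For almost every $\eta$ in the annihilator of $\lin A$, each nonempty $C_i^\eta$ satisfies $\lin C_i^\eta\subseteq\lin A$. It also contains $B$, hence lies in $A$. Therefore $\sum_ic_i\nu_B^A(C_i^\eta)=0$. Since $\nu^A$ is simple, integration over $\eta$ gives
$$\sum_ic_i\,\gamma(C_i,G_i)\,\nu_B^A(G_i)=0,$$
where the sum is over the $C_i$ which have a face $G_i$ spanning $A$. Summing over $A$ yields $\sum_ic_i\mu_B(C_i)=0$.
\end{proof}

\subsection{Simple valuations}

\begin{prop}\label{pp:simple}
Let $\psi$ be a simple covariant valuation on the polytopes in an affine subspace $A\subseteq V$, with values in $\OO$. Then $\psi=\nu*I$ for a simple admissible system $\nu$ on $A$.
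\end{prop}

\begin{proof}
We use induction on $k=\dim A$, for all $(V,\Lambda)$ and all $E$ at once. If $A=\{a\}$, take $\nu(A)=e^{-a}\psi(A)$. Let $k\geq1$.
\smallskip

\noindent{\bf A reduction.} The conclusion holds if there are simple $\OO$-valued valuations $\psi_H$ on the polytopes in the hyperplanes $H$ of $A$ such that
\begin{equation}\label{eq:red}
\psi_{\lambda+H}(\lambda+G)=e^\lambda\psi_H(G),\qquad
\psi(P)=\sum_{G\text{ facet of }P}\e(P,G)\,\psi_{\aff G}(G)
\end{equation}
for all $\lambda\in\Lambda_A$ and all $k$-dimensional $P$. Indeed, choose one $H$ in each $\Lambda_A$-orbit. Its stabilizer is $\Lambda_H$, and the induction hypothesis gives $\psi_H=\nu^H*I$. Since $\nu^H$ is $\Lambda_H$-invariant, it can be transported along the orbit without ambiguity. Lemma~\ref{lem:facet} then provides $\nu$.
\smallskip

\noindent{\bf The case $\Lambda_A=0$.} Choose $b\in A$. Let $\e_H$ be $1$, $-1$ or $0$ according as $b$ lies on the positive side of $H$, on its negative side, or on $H$. Then $\psi_H(G):=\e_H\,\psi(\conv(b,G))$ is a simple valuation on $H$. Looking at a generic ray from $b$, we see that
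$$[P]=\sum_{G\text{ facet of }P}\e(P,G)\,\e_{\aff G}\,[\conv(b,G)]\quad\text{almost everywhere}.$$
This gives the second condition in Eq.~(\ref{eq:red}), and the first one is empty.
\smallskip

\noindent{\bf The case $\Lambda_A\neq0$.} Choose a primitive vector $v\in\Lambda_A$. We denote images in $V/\R v$ by a bar and write $r_v$ for $r_{\R v}$. Call a hyperplane $H$ of $A$ transversal if $v\notin\lin H$, and take as its positive side the one into which $v$ points. For intervals, $[a,b]$ minus $[a+1,b+1]$ equals $[a,a+1]$ minus $[b,b+1]$ almost everywhere. Applying this on the lines parallel to $v$, we obtain for every $k$-dimensional $P$
\begin{equation}\label{eq:prism}
(1-e^v)\,\psi(P)=\sum_{G\text{ transversal facet of }P}\e(P,G)\,\psi(G+[0,v]).
\end{equation}
We shall correct $\psi$ so that each term on the right becomes divisible by $1-e^v$.

For a polytope $\bar G\subseteq\bar A$, let $G$ be its lift to a transversal hyperplane and put
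$$\bar\psi(\bar G):=r_v\,\psi(G+[0,v]).$$
This does not depend on the hyperplane. To see this, we may assume $\dim\bar G=k-1$. Let $G'$ be a second lift. Since $r_ve^v=1$, we may translate $G'$ by a large multiple of $v$, so that it lies strictly above $G$. Then $G$ and $G'$ are the only transversal facets of $P=\conv(G\cup G')$, and applying $r_v$ to Eq.~(\ref{eq:prism}) proves the claim.

The group $\bar\Lambda_{\bar A}$ is the image of $\Lambda_A$, so $\bar\psi$ is a simple covariant valuation on $\bar A$. By induction, $\bar\psi=\bar\nu*I$, where $\bar\nu$ is simple and admissible for the induced extension system. For a cone $C\subseteq A$ with $W=W(C)$, define
$$\nu_1(C):=\begin{cases}E_Wr_W\,\bar\nu(\bar C),&v\in W,\\0,&v\notin W.\end{cases}$$
This is a simple normalized coefficient system. It is additive: $(\nu_1)_B$ is zero if $v\notin\lin B$, and otherwise it is the image of $\bar\nu_{\bar B}$ under a fixed linear map. If $v\in W$, then $\bar\nu(\bar C)=r_vE_Wh$ for some $h\in\OO_W$, because $\bar\nu$ is normalized. Hence $\nu_1(C)=E_Wh$ and $r_v\nu_1(C)=\bar\nu(\bar C)$.

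The faces of the prism $G+[0,v]$ which are parallel to $v$ are the $F+[0,v]$ with $F\preceq G$. The supporting cone along such a face is the preimage of $\bar G_{\bar F}$. The face has rational direction if and only if $\bar F$ does, and then $r_vI(F+[0,v])=I(\bar F)$ since $v$ is primitive. Therefore
$$r_v(\nu_1*I)(G+[0,v])=(\bar\nu*I)(\bar G)=r_v\,\psi(G+[0,v]).$$
By Lemma~\ref{lem:conv}, $\psi':=\psi-\nu_1*I$ is a simple covariant valuation. We have just shown that $\psi'(G+[0,v])$ lies in $v\OO=(1-e^v)\OO$. So we obtain simple $\OO$-valued valuations by setting
$$\psi'_H(G):=\frac{\psi'(G+[0,v])}{1-e^v}$$
for transversal $H$, and $\psi'_H:=0$ for the other hyperplanes. By covariance and Eq.~(\ref{eq:prism}) for $\psi'$, they satisfy Eq.~(\ref{eq:red}) for $\psi'$. The reduction gives $\psi'=\nu_2*I$, and we take $\nu=\nu_1+\nu_2$.
\end{proof}

\subsection{General valuations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
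One implication is Lemma~\ref{lem:conv}. For the other, put $\phi_0:=\phi$. Suppose that $\phi_k$ is a covariant valuation which vanishes on polytopes of dimension less than $k$. Its restriction to a $k$-dimensional affine subspace $A$ is simple. Apply Proposition~\ref{pp:simple} to one $A$ in each $\Lambda$-orbit and transport the result along the orbit. This gives an equivariant family $(\nu^A)$ with $\phi_k=\nu^A*I$ on each $A$.

Let $\mu_k$ be the admissible system obtained from this family by Lemma~\ref{lem:angle}. Then $\mu_k*I$ agrees with $\phi_k$ on polytopes of dimension at most $k$. By Lemma~\ref{lem:conv}, $\phi_{k+1}:=\phi_k-\mu_k*I$ is a covariant valuation, and it vanishes in dimension less than $k+1$. Hence $\phi_{n+1}=0$, that is, $\phi=(\mu_0+\cdots+\mu_n)*I$.
\end{proof}

\begin{remark}
The proof chooses orbit representatives, base points and primitive vectors. If we restrict to polyhedra defined over a countable field, such as the real algebraic numbers, all these choices can be made by enumeration.
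\end{remark}

\section{Euler-Maclaurin formulae for real cones}

We now specialize Theorem~\ref{thm:main} to the exponential sum and identify the holomorphic factor.

\subsection{The exponential sum on real cones}

\begin{defn}
Adapting a term of~\cite{GP}, we call a coefficient system $\mu$ on $V$ an {\bf interpolator} if $S=\mu*I$ on all polytopes. A {\bf semi-rational interpolator} is a coefficient system supported on semi-rational cones such that $S=\mu*I$ on all semi-rational polytopes.
\end{defn}

For a pointed semi-rational cone $C$, the series $\sum_{x\in C\cap\Lambda}e^x$ converges on an open set. We denote its meromorphic continuation by $S(C)$.

\begin{prop}\label{pp:ext}
Let $\mu$ be an additive interpolator. Then $S_\mu:=\mu*I$ is a covariant valuation on all polyhedra which extends $S$. It vanishes on polyhedra containing a line and satisfies Brion's identity $S_\mu(P)=\sum_sS_\mu(P_s)$. For every pointed semi-rational cone $C$ we have $S_\mu(C)=S(C)$.
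\end{prop}

\begin{proof}
All but the last assertion follow from Lemma~\ref{lem:conv}. By triangulation and inclusion-exclusion, we may assume $C=s+\sum_i\R_{\geq0}v_i$ with linearly independent $v_i\in\Lambda$. The alternating sum of the functions $[C+\sum_{i\in J}v_i]$ over all subsets $J$ is the indicator function of $\Pi=s+\sum_i[0,1)v_i$, which is a combination of indicator functions of polytopes. Hence
$$\prod_i(1-e^{v_i})\,S_\mu(C)=\sum_{x\in\Pi\cap\Lambda}e^x=\prod_i(1-e^{v_i})\,S(C).\qedhere$$
\end{proof}

For other cones, $S_\mu(C)$ is not defined by summing a series, and it may depend on $\mu$. We next show that every interpolator descends to quotients.

\begin{lemma}\label{lem:quot}
Let $W$ be a rational subspace and $\mu$ an interpolator. For cones $C$ with $W(C)\supseteq W$, put $\mu^W(C/W):=r_W\mu(C)$. Then $\mu^W$ is an interpolator on $V/W$. It is additive if $\mu$ is, and it is normalized for $E^W$ if $\mu$ is normalized for $E$. The same holds for semi-rational interpolators.
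\end{lemma}

\begin{proof}
Additivity and normalization are immediate. Let $v_1,\dots,v_j$ be a basis of $\Lambda\cap W$. Lift a polytope $\bar P\subseteq V/W$ to a polytope $P$ in a rational complement of $W$. For $m\in\{1,2\}^j$, the polytope $P(m):=P+\sum_i[0,m_iv_i]$ is semi-rational if $\bar P$ is. We apply the operation
$$D:=\sum_m(-1)^{m_1+\cdots+m_j}$$
to the identity $r_WS(P(m))=r_W(\mu*I)(P(m))$.

The function $D[P(m)]$ is the indicator function of $P+\sum_i(1,2]v_i$. This set contains exactly one lattice point above each lattice point of $\bar P$. So the left hand side gives $S(\bar P)$.

The faces of $P(m)$ are the sets $F+\sum_{i\in J}[0,m_iv_i]+\sum_{i\in J'}m_iv_i$, with $F\preceq P$ and $J,J'$ disjoint. The supporting cone along such a face is independent of $m$ up to a lattice translation. After applying $r_W$, the corresponding term depends on $m$ only through the factor $\prod_{i\in J}m_i$. Thus $D$ removes it unless $J=\{1,\dots,j\}$, in which case it leaves $r_W\mu(P_F+W)\,I(\bar F)$. So the right hand side gives $(\mu^W*I)(\bar P)$.
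\end{proof}

\subsection{The projection formula}

For a subspace $W$, let $\F_W$ be the $\C$-span of the fractions $1/(v_1\cdots v_k)$, where $(v_1,\dots,v_k)$ runs over the real bases of $W$. In particular $\F_0=\C$. Inside the field of meromorphic germs, consider the subspaces
$$\M:=\sum_W\OO\cdot\F_W,\qquad \M^E_-:=\sum_{W\neq0}E_W(\OO_W)\cdot\F_W.$$
The next lemma is a variant, for arbitrary $E$, of decompositions in~\cite{BrV,GPZ2,BV2}.

\begin{lemma}\label{lem:dec}
We have $\M=\OO\oplus\M_-^E$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be a basis of $W$ and $h\in\OO$. We can write $h=E_Wr_Wh+\sum_iv_ih_i$ with $h_i\in\OO$. By induction on $k$, the germ $h/(v_1\cdots v_k)$ lies in $\OO+\M^E_-$.

Now suppose that a nonempty finite sum $f=\sum_{W\neq0}\sum_jE_W(h_{W,j})f_{W,j}$ is holomorphic, where each $h_{W,j}$ is nonzero and, for each $W$, the $f_{W,j}\in\F_W$ are linearly independent. Choose $W$ of maximal dimension $k$ in the sum. Take $\zeta\in W^\perp$ small and generic, and $\eta\in V_\C^*$ generic. A basis of any other subspace in the sum has at most $k-1$ vectors in $W$, and its remaining vectors do not vanish at $\zeta$. Hence
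$$0=\lim_{t\to0}t^kf(\zeta+t\eta)=\sum_jh_{W,j}(\zeta)f_{W,j}(\eta).$$
Linear independence forces $h_{W,j}=0$, a contradiction.
\end{proof}

Let $\pi_+^E:\M\to\OO$ be the projection along $\M_-^E$.

\begin{theorem}[{\bf Euler-Maclaurin formula}]\label{thm:EM}
Let $E$ be any extension system.
\begin{enumerate}
\item\label{it:ex} There is an admissible interpolator $\mu$. Thus every real polytope $P$ satisfies
$$S(P)=\sum_{F\preceq P,\ \lin F\text{ rational}}\mu(P_F)\,I(F).$$
\item\label{it:proj} For every pointed cone $C$ with apex $s$,
$$\mu(C)=\pi_+^E\big(e^{-s}S_\mu(C)\big).$$
More generally, if $W=W(C)$ is rational and $s$ is the apex of $C/W$, then
$$\mu(C)=E_W\,\pi_+^{E^W}\big(e^{-s}S_{\mu^W}(C/W)\big).$$
If $C$ is semi-rational, the sums on the right are the usual sums $S(C)$ and $S(C/W)$.
\item\label{it:uniq} The restriction of $\mu$ to semi-rational cones is the only normalized semi-rational interpolator.
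\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:ex}) is Theorem~\ref{thm:main} for $\phi=S$.

(\ref{it:proj}) For any normalized coefficient system $\nu$ and any pointed cone $C$ with apex $s$,
$$e^{-s}(\nu*I)(C)=\nu(C)+\sum_{F\neq\{s\}}\nu(C_F)\,I(F-s),$$
where $F$ runs over faces of rational direction. By triangulation and (I2), $I(F-s)$ lies in $\F_{\lin F}$. So the last sum lies in $\M_-^E$, and
\begin{equation}\label{eq:proj}
\nu(C)=\pi_+^E\big(e^{-s}(\nu*I)(C)\big).
\end{equation}
Taking $\nu=\mu$ proves the first formula. In general $\mu(C)=E_Wr_W\mu(C)=E_W\mu^W(C/W)$, and Lemma~\ref{lem:quot} reduces us to the pointed cone $C/W$. The last assertion is Proposition~\ref{pp:ext}.

(\ref{it:uniq}) Let $\mu'$ be a normalized semi-rational interpolator and put $\nu:=\mu'-\mu$. By Lemma~\ref{lem:quot}, it suffices to prove $\nu(C)=0$ for a pointed semi-rational cone $C$. Write $C=s+P_0$, where $P$ is a lattice polytope with a vertex at $0$. For each vertex $u$ of $P$, set $g_u:=(\nu*I)(s-u+P_u)$. By Lemma~\ref{lem:conv}.(\ref{it:brion}),
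$$0=(\nu*I)(s+tP)=\sum_ue^{tu}g_u\qquad\text{for }t=1,2,\dots.$$
The $e^u$ are distinct nonzero elements of the field of meromorphic germs. The Vandermonde determinant therefore shows that all $g_u$ vanish. In particular $(\nu*I)(C)=g_0=0$, and Eq.~(\ref{eq:proj}) gives $\nu(C)=0$.
\end{proof}

\begin{remark}
For the orthogonal system, $\M_-^E$ is spanned by polar germs in the sense of~\cite{GPZ}, here with real or complex coefficients. So $\pi_+^E$ agrees with their $\pi_+$ on exponential sums of lattice cones, and Theorem~\ref{thm:EM} contains the theorem recalled in the introduction. The proof of (\ref{it:uniq}) applies equally to rational cones and polytopes. Hence, on those cones, $\mu$ is the function of~\cite{BV1} for the orthogonal system, and that of~\cite{GP} for a rigid complement map defined on all rational subspaces.
\end{remark}

\begin{coro}\label{co:poly}
Let $\mu$ be as in Theorem~\ref{thm:EM}. For every real polytope $P$ and every polynomial $h$ on $V$,
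$$\sum_{x\in P\cap\Lambda}h(x)=\sum_{F\preceq P,\ \lin F\text{ rational}}\int_F\mu(P_F)(\partial)\,h.$$
If $E_V1=1$, $\dim P=n\geq1$, and no proper face of positive dimension has rational direction, then
$$\sum_{x\in P\cap\Lambda}h(x)=\int_Ph+\sum_{s\text{ vertex of }P}\big(\mu(P_s)(\partial)\,h\big)(s).$$
\end{coro}

\begin{proof}
Apply $h(\partial_\xi)$ at $\xi=0$ to Theorem~\ref{thm:EM}.(\ref{it:ex}). For the second formula, Theorem~\ref{thm:EM}.(\ref{it:proj}) with $W=V$ gives $\mu(V)=E_V1=1$.
\end{proof}

\subsection{Classification on semi-rational cones}

We now drop both additivity and normalization. Fix any extension system $E$. The {\bf defect} of a coefficient system $\mu$ is the map
$$C\longmapsto\mu(C)-E_{W(C)}r_{W(C)}\mu(C)\in W(C)\OO.$$
It vanishes exactly when $\mu$ is normalized.

\begin{theorem}\label{thm:class}
Taking the defect is a bijection from the set of all semi-rational interpolators onto the set of all $\Lambda$-invariant maps $\beta$ on semi-rational cones such that $\beta(C)\in W(C)\OO$ for all $C$.
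\end{theorem}

\begin{proof}
Let $\mu_0$ be the normalized semi-rational interpolator. If $\mu$ and $\mu'$ have the same defect, then $\mu_0+\mu-\mu'$ is a normalized semi-rational interpolator. So $\mu=\mu'$ by Theorem~\ref{thm:EM}.(\ref{it:uniq}).

For surjectivity, let $F$ be a semi-rational polytope and $G$ a facet. Let $u_{F,G}$ be the linear form on $\lin F$ which vanishes on $\lin G$, maps $\Lambda\cap\lin F$ onto $\Z$, and increases from $G$ into $F$. We use the same notation for cones. Stokes' formula reads
\begin{equation}\label{eq:stokes}
w\,I(F)=-\sum_{G\text{ facet of }F}u_{F,G}(w)\,I(G),\qquad w\in\lin F.
\end{equation}
Let $\beta$ be as in the theorem and supported on cones with $\dim W(C)=k\geq1$. Fix a basis $(w_i^W)_i$ of each rational subspace $W$, and write $\beta(C)=\sum_iw_i^{W(C)}h_i(C)$ with $\Lambda$-invariant $h_i(C)\in\OO$. For semi-rational $C$ with $\dim W(C)=k-1$, put
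$$\beta'(C):=\sum_{F\preceq C,\ \dim F=k}\ \sum_iu_{F,B(C)}(w_i^{\lin F})\,h_i(C_F),$$
and put $\beta'(C):=0$ otherwise. By Eq.~(\ref{eq:stokes}), $(\beta+\beta')*I$ vanishes on semi-rational polytopes.

Adding $\beta+\beta'$ to a semi-rational interpolator thus gives another one. The defect changes by $\beta$ where $\dim W(C)=k$, and is unchanged where $\dim W(C)>k$. Starting from $\mu_0$ and taking $k=n,n-1,\dots,1$ in turn, we reach any prescribed defect. For $k=0$ there is nothing to adjust.
\end{proof}

\subsection{An integral formula for the projection}

Let $n\geq1$, let $E$ be the orthogonal system of an inner product $Q$, and write $\pi_+:=\pi_+^E$. Extend the dual inner product to a Hermitian product $(\xi\,|\,z)$ on $V_\C^*$, linear in $\xi$. Let $\sigma_\rho$ be the unitarily invariant probability measure on the sphere $\|z\|=\rho$.

\begin{theorem}\label{thm:szego}
Let $f\in\M$. For all sufficiently small $\rho>0$, $f$ is $\sigma_\rho$-integrable and
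\begin{equation}\label{eq:szego}
\pi_+f(\xi)=\int\frac{f(z)}{\big(1-(\xi\,|\,z)/\rho^2\big)^n}\,d\sigma_\rho(z),\qquad\|\xi\|<\rho.
\end{equation}
In particular, a pointed semi-rational cone $C$ with apex $s$ satisfies
$$\mu(C)(0)=\int e^{-\langle z,s\rangle}S(C)(z)\,d\sigma_\rho(z).$$
\end{theorem}

\begin{proof}
For linearly independent $v_i$, the function $|v_1\cdots v_k|^{-1}$ is locally integrable on $V_\C^*$. Being homogeneous, it is integrable on spheres. For $f\in\OO$, Eq.~(\ref{eq:szego}) is the Cauchy integral formula for the ball~\cite[Theorem~3.2.4]{Ru}.

By Lemma~\ref{lem:dec}, it remains to show that the integral vanishes for $f=(h\circ p_W)/(v_1\cdots v_k)$, where $v_1,\dots,v_k$ is a basis of $W\neq0$. For $|\tau|=1$, the map $U_\tau:=p_W+\bar\tau(\id-p_W)$ is unitary, and $f(U_\tau z)=\tau^kf(z)$. Moreover
$$(\xi\,|\,U_\tau z)=(\xi\,|\,p_Wz)+\tau\,(\xi\,|\,z-p_Wz),$$
and the right hand side has modulus at most $\rho\|\xi\|<\rho^2$ for all $|\tau|\leq1$. So the integrand at $U_\tau z$ is $\tau^k$ times a holomorphic function of $\tau$ on the closed unit disc. Its mean over $|\tau|=1$ is zero. The invariance of $\sigma_\rho$ and Fubini's theorem finish the proof of Eq.~(\ref{eq:szego}). The last formula follows from Theorem~\ref{thm:EM}.(\ref{it:proj}) with $\xi=0$.
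\end{proof}

Averaging first over scalars of modulus one keeps only the homogeneous component of degree zero of $e^{-s}S(C)$. For $s=0$ this component is the rational function in Morelli's formula~\cite{Mo}. The Berline-Vergne constant is therefore the mean of Morelli's function over complex projective space.

\begin{ex}
Let $C$ be generated by a basis $v_1,v_2$ of $\Z^2$. The component of degree zero of $S(C)$ is $\frac14+\frac1{12}\big(\frac{v_1}{v_2}+\frac{v_2}{v_1}\big)$. The mean of $v_1/v_2$ is $Q(v_1,v_2)/Q(v_2,v_2)$. For $v_1=(-1,0)$, $v_2=(-2,1)$ and the standard inner product, we get $\mu(C)(0)=9/20$, in agreement with~\cite{GP}.
\end{ex}

\subsection{Non-measurability on irrational cones}

We close by showing that the explicit description of $\mu$ on semi-rational cones has no measurable counterpart for irrational ones. We even allow terms from irrational edges, which we measure by Euclidean length. The last step of the proof is the classical Fourier argument for Anzai's skew products~\cite{An}.

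\begin{theorem}\label{thm:nonmeas}
Let $\alpha$ be a complex valued, $\Z^2$-invariant function on the cones in $\R^2$ such that
$$|P\cap\Z^2|=\sum_{F\preceq P}\alpha(P_F)\vol(F)$$
for all real polygons $P$. Let $\theta$ be irrational and $C_\theta:=\{(X,Y)\mid X\leq0,\ Y\leq\theta X\}$. Then $s\mapsto\alpha(s+C_\theta)$ is not Lebesgue measurable.
\end{theorem}

\begin{proof}
Suppose it is measurable. By Fubini's theorem there is $x\in(0,1)$ such that the $1$-periodic function $g(y):=\alpha((x,y)+C_\theta)$ is measurable. The function
$$a(y):=\sqrt{1+\theta^2}\;\alpha\big(\{Y\leq y+\theta(X-x)\}\big)$$
has periods $1$ and $\theta$. For $y>|\theta|$ and $N=0,1$, consider the trapezoids
$$T_N:=\{(X,Y)\mid x-1\leq X\leq x+N,\ 0\leq Y\leq y+\theta(X-x)\}.$$
The lattice points of $T_1\setminus T_0$ lie on the line $X=1$. Subtract the formula for $T_0$ from the formula for $T_1$. The left edge, the two left vertices and the lower right vertex cancel. The lower edge and the right edge contribute constants. We obtain
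\begin{equation}\label{eq:cob}
\lfloor y+\theta(1-x)\rfloor=\alpha(\R^2)\,y+a(y)+g(y+\theta)-g(y)+c,
\end{equation}
with $c$ independent of $y$. Replacing $y$ by $y+1$ shows that $\alpha(\R^2)=1$, and then Eq.~(\ref{eq:cob}) holds for all real $y$ by periodicity.

It follows that $a$ is measurable. Having periods $1$ and $\theta$, it is constant almost everywhere. So $u:=\exp(2\pi i\operatorname{Re}g)$ satisfies
$$u(y+\theta)=\kappa\,e^{-2\pi iy}u(y)\quad\text{almost everywhere},$$
for a constant $\kappa$ of modulus one. Its Fourier coefficients then satisfy $|\hat u(m)|=|\hat u(m+1)|$ for all $m\in\Z$. This contradicts Parseval's identity $\sum_m|\hat u(m)|^2=1$.
\end{proof}

\end{document}
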